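\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bf\normalsize A SHORT PROOF FOR LERAY'S PROBLEM IN A DISTORTED PIPE\\ WITH THE NAVIER-SLIP BOUNDARY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leray's problem asks for a steady Navier--Stokes flow of given flux through a distorted pipe which tends to a Poiseuille flow in each outlet. For the Navier-slip boundary condition and small flux, Li, Pan and Yang proved that such a flow exists, is unique and smooth, and converges exponentially. We give a shorter proof of all these statements.

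First, the linear Stokes estimates in the whole pipe are read off from the classical div--curl inequality. Second, the solution is obtained by a contraction around the Stokes flow, so that no flux carrier has to be fitted to the boundary condition. Third, one energy inequality, in which the pressure does not appear, gives both uniqueness and decay.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the stationary Navier--Stokes equations
\begin{equation}\label{NS}
u\cdot\nabla u+\nabla p-\Delta u=0,\qquad \dv u=0\qquad\text{in }\D,
\end{equation}
where $\D=\D_L\cup\D_M\cup\D_R$ is a connected open subset of $\R^3$ with smooth boundary. The middle part $\D_M\subset\R^2\times(-Z,Z)$ is bounded, and the outlets
\[
\D_L=\Sigma_L\times(-\infty,-Z/2],\qquad \D_R=\Sigma_R\times[Z/2,\infty)
\]
have smooth bounded domains $\Sigma_L,\Sigma_R\subset\R^2$ as cross sections. On the wall we impose the Navier-slip condition
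\begin{equation}\label{NBC}
2(\bS u\,n)_{\tan}+\alpha u_{\tan}=0,\qquad u\cdot n=0\qquad\text{on }\partial\D .
\end{equation}
Here $\bS u=\frac12(\nabla u+\nabla^Tu)$, $n$ is the outer unit normal, and $0<\alpha<\infty$ is fixed.

We write $x=(x_h,x_3)$ and
\[
\D(s,t)=\D\cap\{s<x_3<t\},\qquad \D_\zeta=\D(-\zeta,\zeta).
\]
A \emph{slab} is a set $\D(s,s+1)$ contained in $\{|x_3|>Z\}$. Up to translation there are only two slabs. Hence the trace inequality, the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, and the density of $C_c^\infty(\overline\D)$ in $H^m$ hold on $\D$ as on a bounded domain. The norm of $H^m=H^m(\D)$ is $\|\cdot\|_m$, and $H^\infty=\bigcap_mH^m$. Unmarked integrals are over $\D$, and repeated indices are summed. Constants depend only on $\alpha$, $\D$ and their subscripts.

A field is \emph{solenoidal} if its divergence vanishes, and \emph{tangential} if its normal trace on the wall vanishes. Put
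\[
\cH=\{v\in H^1: v\text{ tangential}\},\qquad
\cH_\sigma=\{v\in\cH:\dv v=0\},\qquad
X=\cH_\sigma\cap C_c^\infty(\overline\D).
\]
For a solenoidal tangential field, the \emph{flux} $\int_{\Sigma_i}u_3\,dx_h$ is the same through all straight cross sections. It therefore vanishes if $u\in\cH_\sigma$.

\subsection{Leray's problem with the Navier-slip boundary condition}

For $i=L,R$, let $\phi_i$ be the smooth solution of $-\Delta_h\phi_i=1$ in $\Sigma_i$ with $\partial_n\phi_i+\alpha\phi_i=0$ on $\partial\Sigma_i$. Testing with $\phi_i$ shows that $\int_{\Sigma_i}\phi_i>0$. Set
\[
c_i=\Big(\int_{\Sigma_i}\phi_i\,dx_h\Big)^{-1},\qquad g^i=c_i\phi_i\,e_3,\qquad g^i_\Phi=\Phi g^i .
\]
On a straight wall, every scalar function $h(x)$ satisfies
\begin{equation}\label{axial}
2\,\bS(he_3)\,n=(\partial_nh)\,e_3 .
\end{equation}
So $g^i_\Phi$, with pressure $-c_i\Phi x_3$, solves \eqref{NS}--\eqref{NBC} in $\Sigma_i\times\R$. It is the Poiseuille flow of flux $\Phi$. As usual we take $\Phi\ge0$.

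The weak form of \eqref{NS}--\eqref{NBC} is
\begin{equation}\label{weak}
B(u,\varphi)+\int(u\cdot\nabla u)\cdot\varphi=0,
\qquad
B(u,\varphi):=2\int\bS u:\bS\varphi+\alpha\int_{\partial\D}u\cdot\varphi .
\end{equation}

\begin{definition}
A \emph{weak solution with flux $\Phi$} is a solenoidal tangential field $u\in H^1_{\rm loc}(\overline\D)$ of flux $\Phi$ which satisfies \eqref{weak} for all $\varphi\in X$. It \emph{solves Leray's problem} if moreover $u-g^i_\Phi\in H^1(\D_i)$ for $i=L,R$.
\end{definition}

\subsection{Main results}

The following are the three main theorems of Li, Pan and Yang \cite[Theorems 1.4--1.6]{LPY}. They hold with one threshold $\Phi_0>0$, which depends only on $\alpha$ and $\D$.

\begin{theorem}[Existence]\label{T1}
For $0\le\Phi\le\Phi_0$, Leray's problem has a solution $u$, with a pressure $p\in L^2_{\rm loc}(\overline\D)$, such that
\[
\sum_{i=L,R}\|u-g^i_\Phi\|_{H^1(\D_i)}\le C\Phi .
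\]
\end{theorem}

\begin{theorem}[Uniqueness]\label{T2}
Let $0\le\Phi\le\Phi_0$, and let $\tilde u$ be a weak solution with flux $\Phi$ such that
\begin{equation}\label{growth}
\|\nabla\tilde u\|_{L^2(\D_\zeta)}=o(\zeta^{3/2})\qquad\text{as }\zeta\to\infty .
\end{equation}
Then $\tilde u=u$, and the pressures differ by a constant.
\end{theorem}

\begin{theorem}[Regularity and decay]\label{T3}
The pair $(u,p)$ of Theorem \ref{T1} belongs to $C^\infty(\overline\D)$, and for every $m\ge0$
\begin{equation}\label{Hm}
\sum_{i=L,R}\|u-g^i_\Phi\|_{H^m(\D_i)}+\|u\|_{H^m(\D_M)}\le C_m\Phi .
\end{equation}
There is $\sigma=\sigma(\alpha,\D)>0$ such that, for $x\in\D_i$ with $|x_3|>Z+1$,
\begin{equation}\label{decay}
|\nabla^m(u-g^i_\Phi)(x)|+|\nabla^m(\nabla p+c_i\Phi e_3)(x)|\le C_m\Phi\,e^{-\sigma|x_3|}.
\end{equation}
\end{theorem}

\begin{remark}\rm
In \cite{LPY} the domain is also required to contain an infinite straight pipe; we do not need this. Theorem \ref{T2} does not assume that $\tilde u$ approaches the Poiseuille flows. Any field which does so in $H^1$ satisfies \eqref{growth}, so Leray's problem has exactly one solution.
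\end{remark}

\subsection{Difficulties, strategies and outline of the proof}

\subsubsection*{Difficulties}
One needs (i) coercivity of $B$ on an unbounded domain, (ii) a flux carrier compatible with \eqref{NBC}, (iii) higher-order estimates in the whole pipe, and (iv) control of the pressure in localized energy estimates.

\subsubsection*{Strategies}
\begin{itemize}
\item[(i)] We bound the gradient by $B$ as in \cite{LPY}. Since $B$ also controls the boundary values, one more integration by parts bounds the $L^2$ norm. No Poincar\'e inequality for zero-flux fields in the distorted part is needed.

\item[(ii)] The cut-off Poiseuille flows already satisfy \eqref{NBC}, and only their divergence is wrong. The linear theory corrects this and produces the Stokes flow of unit flux. A contraction in $H^2$ around that flow replaces the explicit carrier, the Galerkin scheme, the compactness argument and the $W^{1,3}$ estimates of \cite{LPY}.

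\item[(iii)] The Navier condition says that $\curl v+Av$ is normal to the wall, for a suitable matrix $A$. Stokes regularity then follows by applying the div--curl inequality to the force, to this field and to $v$. Only the div--curl inequality has to be localized, and it involves no pressure.

\item[(iv)] We test with a solenoidal cut-off, so the pressure drops out. Uniqueness and decay both concern the difference of two solutions. One inequality serves for both, read outwards for the first and inwards for the second.
\end{itemize}

\subsubsection*{Outline of the proof}
Section \ref{S2} contains three lemmas on vector fields in $\D$. Section \ref{S3} treats the Stokes problem and proves Theorem \ref{T1}. Section \ref{S4} proves the energy inequality and Theorem \ref{T2}, and Section \ref{S5} proves Theorem \ref{T3}. Besides standard facts on Sobolev spaces, Hilbert spaces and the scalar Laplacian, we quote only the div--curl inequality on a bounded domain. No result on the Stokes or Navier--Stokes equations is used.

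\subsection{Related works}

For the no-slip condition, the small-flux theory is due to Amick \cite{Am} and to Ladyzhenskaya and Solonnikov \cite{LS}; see \cite[Chapter XIII]{Ga}. Uniqueness through a Saint-Venant inequality and cubic growth of the energy is the method of \cite{LS}. Exponential decay by energy inequalities appears in Horgan and Wheeler \cite{HW}. Sections \ref{S4} and \ref{S5} use these ideas in discrete form. Solenoidal cut-offs and small-data contractions are standard devices.

For the Navier condition, the closest work is \cite{LPY}, which contains the only proof of Theorems \ref{T1}--\ref{T3} known to us. Besides the gradient bound in (i), we take from it the covering of the pipe by smooth domains of finitely many shapes. It also uses a Neumann problem on the cross section to build its carrier; we use one to build the cut-off. For straight pipes, Li, Liu and Zhou \cite{LLZ} and Li and Wu \cite{LW} refine the uniqueness argument of \cite{LPY} and obtain thresholds uniform in $\alpha$. We do not recover those refinements. Planar channels are treated in \cite{LPY2,SWX}.

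Stokes regularity under \eqref{NBC} on bounded domains is known \cite{AR,AACG}. Writing \eqref{NBC} in terms of the vorticity, and adding a lower-order term to make the condition homogeneous, is also a known idea \cite{CMR,MR}. What is offered here is the shorter route to the three theorems, rather than any one of these tools.

\section{Preliminaries}\label{S2}

\subsection{The div--curl inequality}

For fields $F\in L^2$ with divergence, respectively curl, in $L^2$, the conditions $F\cdot n=0$ and $F\times n=0$ have their usual weak meaning:
\[
\int F\cdot\nabla\theta=-\int\theta\dv F,\qquad\text{respectively}\qquad
\int F\cdot\curl\psi=\int\curl F\cdot\psi,
\]
for all scalar $\theta$ and vector $\psi$ in $C_c^\infty(\overline\D)$.

\begin{lemma}\label{divcurl}
Let $m\ge0$ and $F\in L^2$, with $\dv F,\curl F\in H^m$. If $F\cdot n=0$ on $\partial\D$, or if $F\times n=0$ on $\partial\D$, then $F\in H^{m+1}$ and
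\[
\|F\|_{m+1}\le C_m\big(\|\dv F\|_m+\|\curl F\|_m+\|F\|_0\big).
\]
\end{lemma}

\begin{proof}
With a bounded smooth domain in place of $\D$, this statement is classical \cite[Corollary 2.15]{ABDG}. By induction we may assume that $\|F\|_m$ is bounded by the right-hand side.

Fix $\chi\in C_c^\infty(-1,2)$ equal to $1$ near $[0,1]$. For $k\in\mathbb Z$, round off the edges of a long enough piece of the pipe to get a bounded smooth domain $\Omega_k$ with $\D(k-1,k+2)\subset\Omega_k\subset\D$. Up to translation, finitely many such domains suffice. The field $\chi(x_3-k)F$ satisfies the same boundary condition as $F$ on all of $\partial\Omega_k$. Hence
\[
\|F\|_{H^{m+1}(\D(k,k+1))}\le C_m\|(\dv F,\curl F,F)\|_{H^m(\D(k-1,k+2))}.
\]
Square and sum over $k$.
\end{proof}

Let $G$ be the closure in $L^2$ of $\{\nabla\theta:\theta\in C_c^\infty(\overline\D)\}$. By the Poincar\'e inequality on the sets $\D_\zeta$, $\zeta>Z$, each element of $G$ is the gradient of a function in $H^1_{\rm loc}(\overline\D)$. The space $G^\perp$ consists of the solenoidal tangential fields in $L^2$. Let $P$ be the orthogonal projection onto $G^\perp$. Since $\curl PF=\curl F$, Lemma \ref{divcurl} gives
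\begin{equation}\label{P}
\|PF\|_m\le C_m\|F\|_m\qquad(m\ge0).
\end{equation}
In particular $\cH_\sigma\cap H^\infty$ is dense in $\cH_\sigma$: approximate in $H^1$ by fields in $C_c^\infty(\overline\D)$ and apply $P$.

\subsection{The bilinear form}

Extend $n$ to a smooth field $N$ on $\overline\D$ which is bounded together with all its derivatives, and put
\[
Av=N\times(\alpha v-2\,v\cdot\nabla N).
\]
This is multiplication by a smooth matrix, so $A$ is bounded on every $H^m$.

\begin{lemma}\label{form}
There is $c_0>0$ such that, for all $v\in\cH$ and $\varphi\in\cH_\sigma$,
\begin{align}
B(\varphi,\varphi)&\ge c_0\|\varphi\|_1^2,\label{coer}\\
B(v,\varphi)&=\int(\curl v+Av)\cdot\curl\varphi-\int\curl(Av)\cdot\varphi .\label{curlform}
\end{align}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{cross}
\int\partial_jv_k\,\partial_k\varphi_j=-\int_{\partial\D}(v\cdot\nabla N)\cdot\varphi .
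\end{equation}
By density we may take $\varphi\in\cH_\sigma\cap H^\infty$. The integrand on the left is then $\dv(v\cdot\nabla\varphi)$, so the integral equals $\int_{\partial\D}(v\cdot\nabla\varphi)\cdot N$. On the wall, $\varphi\cdot N=0$ and $v$ is tangential, so $v\cdot\nabla(\varphi\cdot N)=0$. This gives \eqref{cross}. We combine it with the pointwise identities
\[
2\,\bS v:\bS\varphi=\nabla v:\nabla\varphi+\partial_jv_k\,\partial_k\varphi_j
=\curl v\cdot\curl\varphi+2\,\partial_jv_k\,\partial_k\varphi_j .
\]

The first identity, with $v=\varphi$, gives
\[
\|\nabla\varphi\|_0^2\le2\|\bS\varphi\|_0^2+C\int_{\partial\D}|\varphi|^2\le CB(\varphi,\varphi).
\]
Since $x_1$ is bounded on $\D$, we also have
\[
\|\varphi\|_0^2=\int_{\partial\D}x_1n_1|\varphi|^2-2\int x_1\,\varphi\cdot\partial_1\varphi
\le CB(\varphi,\varphi)+C\|\varphi\|_0\|\nabla\varphi\|_0 .
\]
These two bounds prove \eqref{coer}.

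The second identity gives
\[
B(v,\varphi)=\int\curl v\cdot\curl\varphi+\int_{\partial\D}(\alpha v-2\,v\cdot\nabla N)\cdot\varphi .
\]
As $\varphi$ is tangential, the boundary integral is $-\int_{\partial\D}(n\times Av)\cdot\varphi$. By Green's formula this equals $\int Av\cdot\curl\varphi-\int\curl(Av)\cdot\varphi$, which proves \eqref{curlform}.
\end{proof}

\subsection{A solenoidal cut-off}

Call a pair $s<t$ \emph{admissible} if $\D(s-1,s)$ and $\D(t,t+1)$ are slabs. We write $E$ for the union of these two slabs, and $\Omega=\D(s-1,t+1)$.

\begin{lemma}\label{cut}
Let $s<t$ be admissible, and let $w\in H^1(\Omega)$ be solenoidal and tangential with zero flux. There is $Tw\in\cH_\sigma$, linear in $w$, which equals $w$ in $\D(s,t)$, vanishes outside $\Omega$, and satisfies
\begin{equation}\label{cutest}
\|w\|_{H^1(E)}+\|Tw\|_{H^1(E)}\le C\|\nabla w\|_{L^2(E)},
\end{equation}
with $C$ independent of $s,t$. If $w$ is smooth on $\overline\Omega$, then $Tw\in X$.
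\end{lemma}

\begin{proof}
On almost every cross section $\Sigma$ of $E$,
\[
\int_\Sigma w_3\,dx_h=0,\qquad
\int_\Sigma w_j\,dx_h=-\int_\Sigma x_j(\partial_1w_1+\partial_2w_2)\,dx_h\quad(j=1,2).
\]
So the Poincar\'e inequality on $\Sigma$ gives the bound for $w$ in \eqref{cutest}.

On each cross section solve $\Delta_h\xi=w_3$ with $\partial_n\xi=0$, and put $W=(\nabla_h\xi,0)$. This field is tangential and $\dv W=w_3$. The map $w_3\mapsto\nabla_h\xi$ is bounded on the mean-zero functions of each $H^m(\Sigma)$ and commutes with $\partial_3$. Hence $\|W\|_{H^m(E)}\le C_m\|w\|_{H^m(E)}$.

Take $\chi\in C_c^\infty(s-1,t+1)$ with $\chi=1$ near $[s,t]$ and $|\chi|+|\chi'|+|\chi''|\le C$. Then
\[
Tw=\chi(x_3)\,w-\chi'(x_3)\,W
\]
has divergence $\chi'w_3-\chi'w_3=0$ and all the other stated properties.
\end{proof}

As a consequence, \emph{a weak solution satisfies \eqref{weak} for every $\varphi\in\cH_\sigma$ of bounded support.} Indeed, choose $s,t$ so that $\varphi$ vanishes outside $\D(s,t)$, and let $\varphi_k\in\cH_\sigma\cap H^\infty$ tend to $\varphi$ in $H^1$. The fields $T\varphi_k\in X$ vanish outside $\Omega$ and tend to $T\varphi=\varphi$ in $H^1$. So we may pass to the limit in \eqref{weak}.

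\section{Existence}\label{S3}

\subsection{The linear Stokes problem}

\begin{proposition}\label{stokes}
Let $m\ge0$, $f\in H^m$, and $v\in\cH$ with $\dv v\in H^{m+1}$. Suppose that
\begin{equation}\label{lin}
B(v,\varphi)=\int f\cdot\varphi\qquad\text{for all }\varphi\in\cH_\sigma .
\end{equation}
Then $v\in H^{m+2}$, the field $\Delta v+f$ is the gradient of a function in $H^1_{\rm loc}(\overline\D)$, and
\[
\|v\|_{m+2}\le C_mR,\qquad R:=\|f\|_m+\|\dv v\|_{m+1}+\|v\|_1 .
\]
\end{proposition}

\begin{proof}
By induction on $m$ we may assume $\|v\|_{m+1}\le C_mR$. Put
\[
\omega=\curl v+Av,\qquad F=f+\curl(Av).
\]
By \eqref{P}, $\|PF\|_m\le C_mR$. If $\psi\in C_c^\infty(\overline\D)$, then $P\psi\in\cH_\sigma$ and $\curl P\psi=\curl\psi$. So \eqref{curlform} and \eqref{lin}, with $\varphi=P\psi$, give
\[
\int\omega\cdot\curl\psi=\int F\cdot P\psi=\int PF\cdot\psi .
\]
This says that $\curl\omega=PF$ and $\omega\times n=0$. Also $\dv\omega=\dv(Av)\in H^m$. Lemma \ref{divcurl} yields $\|\omega\|_{m+1}\le C_mR$. Now $\curl v=\omega-Av\in H^{m+1}$, and Lemma \ref{divcurl}, applied to $v$, yields $\|v\|_{m+2}\le C_mR$. Finally,
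\[
\Delta v+f=\nabla\dv v-\curl\omega+F=\nabla\dv v+(F-PF),
\]
and $F-PF\in G$.
\end{proof}

By \eqref{coer} and the Lax--Milgram lemma, for each $f\in L^2$ problem \eqref{lin} has a unique solution $v=Kf\in\cH_\sigma$, and $\|Kf\|_1\le C\|f\|_0$. Proposition \ref{stokes} then gives
\begin{equation}\label{K}
\|Kf\|_{m+2}\le C_m\|f\|_m\qquad(m\ge0).
\end{equation}

\subsection{The Stokes flow of unit flux}

Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,Z]$ and $\eta=1$ on $[Z+1,\infty)$. Put
\[
b=\eta(x_3)\,g^R+\eta(-x_3)\,g^L .
\]
By \eqref{axial}, $b$ satisfies \eqref{NBC}. Its divergence vanishes outside $\D_{Z+1}$ and has integral $1-1=0$.

\begin{proposition}\label{profile}
There is a solenoidal tangential field $a\in b+H^\infty$ such that $\Delta a$ is the gradient of a function in $H^1_{\rm loc}(\overline\D)$, and $B(a,\varphi)=0$ for all $\varphi\in\cH_\sigma$ of bounded support.
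\end{proposition}

\begin{proof}
Choose a smooth $\pi(x_3)$ with $\pi'=-c_i$ in $\D_i\setminus\D_{Z+1}$. Then $f=\Delta b-\nabla\pi$ is smooth and has bounded support. Fields $\varphi\in\cH_\sigma$ of bounded support are orthogonal to smooth gradients. For such $\varphi$, Green's formula and \eqref{NBC} give
\begin{equation}\label{green}
B(b,\varphi)=-\int(\Delta b+\nabla\dv b)\cdot\varphi=-\int f\cdot\varphi .
\end{equation}

Since $\int\dv b=0$, the Poincar\'e inequality on $\D_{Z+1}$ shows that $|\int\theta\dv b|\le C\|\nabla\theta\|_0$. By the Riesz theorem there is $z\in G$ with $\int z\cdot\nabla\theta=\int\theta\dv b$ for all $\theta\in C_c^\infty(\overline\D)$. Thus $\dv z=-\dv b$, $z\cdot n=0$ and $\curl z=0$. By Lemma \ref{divcurl}, $z\in\cH$.

The Lax--Milgram lemma now gives a solution $v\in z+\cH_\sigma$ of \eqref{lin}. By Proposition \ref{stokes}, $v\in H^\infty$ and $\Delta v+f$ is a gradient. The field $a=b+v$ has the required properties, by \eqref{green} and because $\Delta a=\nabla\pi+(\Delta v+f)$.
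\end{proof}

\subsection{Proof of Theorem \ref{T1}}

For $m\ge2$, let $V^m$ be the Banach space of fields $\lambda b+v$, with $\lambda\in\R$ and $v\in H^m$, normed by $|\lambda|+\|v\|_m$. We claim that
\begin{equation}\label{prod}
\|u\cdot\nabla u'\|_{m-1}\le C_m\|u\|_{V^m}\|u'\|_{V^m}.
\end{equation}
The terms containing $b$ are harmless, since $b$ and its derivatives are bounded and $b\cdot\nabla b$ has bounded support. The remaining terms are products $\partial^\beta v\,\partial^\gamma v'$ with $|\beta|+|\gamma|\le m$ and $|\gamma|\ge1$. If $\beta=0$, use $H^2\subset L^\infty$. Otherwise both factors lie in $H^1\subset L^4$. This proves \eqref{prod}, and with \eqref{K} we obtain
\begin{equation}\label{gain}
\|K(u\cdot\nabla u')\|_{m+1}\le\kappa_m\|u\|_{V^m}\|u'\|_{V^m}\qquad(m\ge2).
\end{equation}

Let $M=\|a\|_{V^2}$, and choose $0<\Phi_0\le1$ with $8\kappa_2M\Phi_0\le1$. For $\Phi\le\Phi_0$, the map $u\mapsto\Phi a-K(u\cdot\nabla u)$ sends the closed ball of radius $2M\Phi$ in $V^2$ into itself, with Lipschitz constant at most $4\kappa_2M\Phi\le\frac12$. So it has a fixed point:
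\begin{equation}\label{fix}
u=\Phi a-K(u\cdot\nabla u),\qquad\|u\|_{V^2}\le2M\Phi .
\end{equation}

This field is solenoidal and tangential. It satisfies \eqref{weak}, by Proposition \ref{profile} and the definition of $K$. Moreover $\|u-\Phi b\|_2\le2M\Phi$, which gives the estimate of Theorem \ref{T1}. The flux of $u-g^R_\Phi$ in the right outlet is constant and square integrable in $x_3$, so $u$ has flux $\Phi$. By Propositions \ref{stokes} and \ref{profile},
\begin{equation}\label{press}
\Delta u-u\cdot\nabla u=\nabla p\qquad\text{for some }p\in H^1_{\rm loc}(\overline\D).
\end{equation}
This proves Theorem \ref{T1}. \qed

\medskip
Since $V^2\subset L^\infty$, we may decrease $\Phi_0$, once and for all, so that
\begin{equation}\label{small}
\|u\|_{L^\infty(\D)}\le c_0/4 .
\end{equation}

\section{Uniqueness}\label{S4}

From now on $u$ is the solution \eqref{fix}.

\subsection{The main estimate}

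\begin{lemma}\label{SV}
Let $s<t$ be admissible. Let $\tilde u\in H^1(\Omega)$ be solenoidal and tangential with flux $\Phi$, and suppose that it satisfies \eqref{weak} for all $\varphi\in\cH_\sigma$ vanishing outside $\Omega$. Then $w=\tilde u-u$ obeys
\[
\|w\|^2_{H^1(\D(s,t))}\le C(d+d^{3/2}),\qquad d:=\|\nabla w\|^2_{L^2(E)},
\]
with $C$ independent of $s$, $t$, $\tilde u$ and $\Phi$.
\end{lemma}

\begin{proof}
Let $\varphi=Tw$ and $r=w-\varphi$. Then $r=0$ in $\D(s,t)$, and by \eqref{cutest} the $H^1(E)$ norms of $w$, $\varphi$ and $r$ are at most $Cd^{1/2}$.

Test both equations with $\varphi$, integrate the convective terms by parts, and subtract. Since $\int(w\cdot\nabla\varphi)\cdot\varphi=0$, we get
\[
B(\varphi,\varphi)=-B(r,\varphi)+\int_E(w\cdot\nabla\varphi)\cdot r
+\int_\Omega\big[(u\cdot\nabla\varphi)\cdot w+(w\cdot\nabla\varphi)\cdot u\big].
\]
The first term on the right involves only $E$ and its wall, so it is at most $Cd$. The second is at most $Cd^{3/2}$, because $H^1(E)\subset L^4(E)$. By \eqref{small}, the third is at most
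\[
\tfrac{c_0}2\|\varphi\|_1\|w\|_{L^2(\Omega)}
\le\tfrac{c_0}2\|\varphi\|_1\big(\|\varphi\|_1+Cd^{1/2}\big)
\le\tfrac{3c_0}4\|\varphi\|_1^2+Cd .
\]
Now \eqref{coer} gives $\|\varphi\|_1^2\le C(d+d^{3/2})$, and $\varphi=w$ in $\D(s,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $w=\tilde u-u$. For integers $k\ge1$, put $Y_k=\|\nabla w\|^2_{L^2(\D_{Z+k})}$ and $d_k=Y_{k+1}-Y_k$. By the observation after Lemma \ref{cut}, Lemma \ref{SV} applies with $t=-s=Z+k$. It gives
\begin{equation}\label{rec}
Y_k\le\|w\|^2_{H^1(\D_{Z+k})}\le C(d_k+d_k^{3/2}).
\end{equation}

Suppose that $w\ne0$. Then $d_k>0$ for large $k$, so $Y_j>0$ for some $j$. For $k\ge j$ we have $Y_k\ge Y_j$, so \eqref{rec} keeps $d_k$ bounded away from zero. Therefore \eqref{rec} implies $d_k\ge\gamma Y_k^{2/3}$ for some $\gamma>0$ and all $k\ge j$. With $y_k=Y_k^{1/3}$ and $\delta=\min\{y_j,\gamma/7\}$, this yields
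\[
y_{k+1}^3\ge y_k^3+7\delta y_k^2\ge(y_k+\delta)^3\qquad(k\ge j).
\]
Hence $Y_k\ge\delta^3(k-j)^3$. But $\|\nabla u\|^2_{L^2(\D_\zeta)}=O(\zeta)$, so \eqref{growth} gives $Y_k=o(k^3)$. This contradiction shows that $\tilde u=u$. The equation then determines the pressure up to a constant. \qed

\section{Regularity and decay estimates}\label{S5}

We now prove Theorem \ref{T3}.

\subsection{Higher-order regularity}

By \eqref{fix} and \eqref{gain}, if $u\in V^m$ with $m\ge2$, then $u\in V^{m+1}$ and
\[
\|u\|_{V^{m+1}}\le\Phi\|a\|_{V^{m+1}}+\kappa_m\|u\|_{V^m}^2 .
\]
Since $\Phi\le1$, induction gives $\|u-\Phi b\|_m\le C_m\Phi$ for all $m$, and \eqref{Hm} follows. So $u\in C^\infty(\overline\D)$, and $p\in C^\infty(\overline\D)$ by \eqref{press}.

\subsection{Exponential decay}

We treat the right outlet; the left one is symmetric. For $s\ge Z$, put
\[
w=g^R_\Phi-u,\qquad J(s)=\|w\|^2_{H^1(\D(s,\infty))}\le C\Phi^2 .
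\]
The Poiseuille flow is a classical solution in the outlet. By Green's formula it satisfies the hypotheses of Lemma \ref{SV} whenever $Z+1\le s<t$. Let $t\to\infty$ in that lemma. The contribution of $\D(t,t+1)$ to $d$ tends to zero. The contribution of $\D(s-1,s)$ is at most $J(s-1)-J(s)$, which is bounded by a constant. Hence
\[
J(s)\le C_*\big(J(s-1)-J(s)\big)\qquad(s\ge Z+1).
\]
Define $\sigma>0$ by $e^{4\sigma}=1+1/C_*$. Then $J(s)\le e^{-4\sigma}J(s-1)$, and so $J(s)\le C\Phi^2e^{-4\sigma s}$ for all $s\ge Z$.

On the slab $Q=\D(s,s+1)$, the interpolation inequality \cite[Theorem 5.2]{AF} and \eqref{Hm} give
\[
\|w\|_{H^m(Q)}\le C_m\|w\|_{L^2(Q)}^{1/2}\|w\|_{H^{2m}(Q)}^{1/2}\le C_m\Phi\,e^{-\sigma s}.
\]
The embedding $H^2(Q)\subset L^\infty(Q)$ turns this into the velocity bound in \eqref{decay}. The pressure bound follows from it, because \eqref{press} gives
\[
\nabla p+c_R\Phi e_3=-\Delta w+w\cdot\nabla u+g^R_\Phi\cdot\nabla w
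\]
in the outlet, and all derivatives of $u$ and $g^R_\Phi$ are bounded. This proves Theorem \ref{T3}. \qed

\begin{remark}\rm
The solution satisfies \eqref{NBC} pointwise. For a smooth tangential field $v$ one has $2\bS v\,n=\curl v\times n+2n_j\nabla v_j$ on the wall. Differentiating $v\cdot N=0$ along the wall and using the symmetry of the second fundamental form gives $(n_j\nabla v_j)_{\tan}=-v\cdot\nabla N$. Hence
\[
2(\bS v\,n)_{\tan}+\alpha v=(\curl v+Av)\times n .
\]
By the proof of Proposition \ref{stokes}, the right-hand side vanishes for $v=a-b$ and for $v=K(u\cdot\nabla u)$. The field $b$ satisfies \eqref{NBC} by construction.
\end{remark}

\end{document}
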